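# A short proof of Simon's Liouville-type theorem for stable minimal hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf C_0\subset\mathbb R^{n+1}$ be a strictly stable minimal hypercone with an isolated singularity. L. Simon proved that a complete strictly stable minimal hypersurface in $\mathbb R^{n+1+\ell}$, with finite density at infinity and on one side of $\mathbf C=\mathbf C_0\times\mathbb R^\ell$, is a product $S\times\mathbb R^\ell$. We give a short proof based on the best constant in a Hardy inequality on $\mathbf C$. It uses no expansion or classification of Jacobi fields and no three-annulus lemma.

## Introduction

The result proved here (Theorem 1.6) is the main theorem of Simon [Sim21]: a complete strictly stable minimal hypersurface $M$ of finite density at infinity, lying on one side of $\mathbf C=\mathbf C_0\times\mathbb R^\ell$, is invariant under the translations of $\mathbb R^\ell$. It enters his construction [Sim23] of stable minimal hypersurfaces with prescribed singular set.

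Simon's proof compares upper and lower growth bounds for $\nu_y$, the $\mathbb R^\ell$-component of the unit normal of $M$. The lower bound uses an expansion of Jacobi fields on $\mathbf C$ in $\beta$-harmonic polynomials, a three-annulus lemma and doubling estimates. The upper bound uses $L^2$ estimates for the distance to $\mathbf C$ up to the singular axis, and a classification of positive Jacobi fields. Edelen and Székelyhidi [EdeS24] later proved a related theorem in which $M$ need not be stable, but $\mathbf C_0$ is strictly minimizing and the density of $M$ is less than twice that of $\mathbf C$. They use the same expansion, another three-annulus lemma, and barriers.

We keep three ideas from [Sim21]: the graphical description of $M$ at infinity, the gain of one power of the radius in passing from the height of a graph to $\nu_y$, and the use of strict stability near the axis. The growth theory is replaced by two elementary estimates involving one number, the Hardy constant $\kappa$ of $\mathbf C$. Write $X=(x,y)$ and $N=n+\ell$. After preliminaries in §2 and §3, we show in §4 that away from the axis
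$$|\nu_y|\le c\,|X|^{\,b-N/2}\qquad\text{for each } b>\kappa .$$
In §5 we show that $M$ satisfies a Hardy inequality with any constant $a<\kappa$. In §6 we test this inequality with $\nu_y$ times a power of the radius. This gives $\nu_y\equiv0$ as soon as $b<a+1$.

The individual devices are not new. Growth bounds for positive Jacobi fields on singular cones, closely related to §3 and §4, appear in [Sim08], [Wan24, Appendix A] and [CMS23, Appendix B]. In §5 we use the IMS localization formula [CFKS87, Chapter 3], and §6 is a weighted estimate in the manner of Agmon [Agm82]. No result of [Sim21] is assumed. Apart from textbook facts from [GilT83] and [Sim83], we need only the theorems of Schoen–Simon and Ilmanen stated in §2, which [Sim21] also uses.

## 1. Main Results

For a two-sided minimal hypersurface $\Gamma$ with second fundamental form $A_\Gamma$, let
$$\mathcal L_\Gamma=\Delta_\Gamma+|A_\Gamma|^2,\qquad Q_\Gamma(f)=\int_\Gamma\bigl(|\nabla f|^2-|A_\Gamma|^2f^2\bigr).\tag{1.1}$$
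Gradients are tangential, and integrals are taken with respect to Hausdorff measure $\mu$ of the appropriate dimension. A *Jacobi field* is a smooth solution of $\mathcal L_\Gamma w=0$.

Let $\mathbf C_0\subset\mathbb R^{n+1}\setminus\{0\}$ be a smooth connected embedded minimal hypercone with singular set $\overline{\mathbf C}_0\setminus\mathbf C_0=\{0\}$. Let $U_+$ be one of the two components of $\mathbb R^{n+1}\setminus\overline{\mathbf C}_0$. We assume that $\mathbf C_0$ is strictly stable: for some $\lambda_0>0$,
$$\lambda_0\int_{\mathbf C_0}|x|^{-2}f^2\le Q_{\mathbf C_0}(f),\qquad f\in C_c^\infty(\mathbb R^{n+1}).\tag{1.2}$$
In particular $n\ge3$, since otherwise the left side is infinite when $f(0)\ne0$. We do not assume that $\mathbf C_0$ is minimizing.

Let $\ell\ge1$, $N=n+\ell$ and $\mathbf C=\mathbf C_0\times\mathbb R^\ell$. Points of $\mathbb R^{N+1}=\mathbb R^{n+1}\times\mathbb R^\ell$ are written $X=(x,y)$, the *axis* is $\{x=0\}$, and $B_R=\{|X|\le R\}$. The hypotheses on $M$ are that
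$$M\subset U_+\times\mathbb R^\ell,\tag{1.3}$$
that for some $\lambda>0$
$$\lambda\int_M|x|^{-2}f^2\le Q_M(f),\qquad f\in C_c^1(\mathbb R^{N+1}),\tag{1.4}$$
and that
$$\sup_{R>1}R^{-N}\mu(M\cap B_R)<\infty.\tag{1.5}$$

**1.6 Theorem** (Simon [Sim21, Theorem 1.10])**.** *Let $M\subset\mathbb R^{N+1}$ be a smooth, complete, embedded minimal hypersurface without boundary which satisfies 1.3, 1.4 and 1.5. Then $M=S\times\mathbb R^\ell$ for a smooth, complete, strictly stable minimal hypersurface $S\subset U_+$.*

The proof is completed in §6. Note that $M$ need not be connected, and its density at infinity may be arbitrarily large.

## 2. Preliminaries concerning $M$

From now on $M\neq\emptyset$ is as in Theorem 1.6. Intrinsic unit balls in a complete minimal hypersurface have volume bounded below, so 1.5 implies that $M$ is properly embedded. Hence $M$ is closed and has a smooth unit normal $\nu$. By approximation, 1.4 holds for every compactly supported Lipschitz function on $M$.

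Since translations preserve minimality, the components
$$\nu_{y_i}=e_{n+1+i}\cdot\nu,\qquad i=1,\dots,\ell,$$
of $\nu_y$ are Jacobi fields on $M$.

If $w$ is a Jacobi field on $\Gamma$ and $\zeta$ is Lipschitz with compact support in $\Gamma$, then multiplying $\mathcal L_\Gamma w=0$ by $w\zeta^2$ and integrating by parts gives
$$Q_\Gamma(w\zeta)=\int_\Gamma w^2|\nabla\zeta|^2.\tag{2.1}$$

In the next two statements, $\operatorname{reg}V$ is the set of points of $\operatorname{spt}V$ near which $\operatorname{spt}V$ is a smooth embedded hypersurface, and $\operatorname{sing}V=\operatorname{spt}V\setminus\operatorname{reg}V$.

**2.2 Theorem** (Schoen–Simon [SchS81, Theorems 1 and 2])**.** *A sequence of properly embedded stable minimal hypersurfaces in $\mathbb R^{N+1}$ with locally uniformly bounded area has a subsequence converging to a stationary integral varifold $V$ with $\dim\operatorname{sing}V\le N-7$. Near each point of $\operatorname{reg}V$ the convergence is smooth, with finite multiplicity.*

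**2.3 Theorem** (Ilmanen [Ilm96, Theorem A])**.** *Let $V,V'$ be stationary integral $N$-varifolds in $\mathbb R^{N+1}$.*

(i) *If $\mathcal H^{N-2}(\operatorname{spt}V\cap\operatorname{spt}V')=0$, then $\operatorname{spt}V\cap\operatorname{spt}V'=\emptyset$.*

(ii) *If $\operatorname{spt}V$ is connected and $\mathcal H^{N-2}(\operatorname{sing}V)=0$, then $\operatorname{reg}V$ is connected.*

These give the structure of $M$ at infinity in each of the cones
$$K_\delta=\{X:|x|>\delta|X|\},\qquad 0<\delta<1 .$$
The argument is the standard one (cf. [Sim21, Lemma 2.9]). Let $\nu_{\mathbf C}$ be the unit normal of $\mathbf C$ pointing into $U_+\times\mathbb R^\ell$.

**2.4 Lemma.** *There are an open set $\Omega\subset\mathbf C$ and smooth functions $0<u_1<\dots<u_q<|x|/2$ on $\Omega$ such that the maps*
$$\Phi_j(X)=X+u_j(X)\,\nu_{\mathbf C}(X)$$
*are diffeomorphisms onto disjoint open subsets $M_j$ of $M$, and such that for each $\delta\in(0,1)$:*

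(i) *outside some ball, $\mathbf C\cap K_\delta\subset\Omega$ and $M\cap K_\delta\subset\bigcup_jM_j$;*

(ii) *for all $j$ and all $k\ge0$, $\;|X|^{k-1}|\nabla^ku_j(X)|\to0$ as $|X|\to\infty$ in $\mathbf C\cap K_\delta$.*

Since $\nu_{\mathbf C}(X)$ is orthogonal to both $(x,0)$ and $(0,y)$, we then also have
$$|X|\le|\Phi_j(X)|\le2|X|,\qquad \Phi_j(X)\in K_\delta\ \Longrightarrow\ X\in K_{\delta/2}.\tag{2.5}$$

**Proof:** Let $R_k\to\infty$. By 2.2, a subsequence of $R_k^{-1}M$ converges to a varifold $V$ supported in $\overline U_+\times\mathbb R^\ell$. By the monotonicity formula, $V$ is a nonzero cone. Its support is therefore connected, and so is $\operatorname{reg}V$ by 2.3(ii). The axis has dimension $\ell\le N-3$, so $W=\operatorname{reg}V\setminus\{x=0\}$ is also connected, and $W$ carries all the mass of $V$.

Both $\operatorname{spt}V$ and $\overline{\mathbf C}$ contain the origin. By 2.3(i), their intersection has positive $\mathcal H^{N-2}$ measure. Since $\operatorname{sing}V$ and the axis are $\mathcal H^{N-2}$-null, $W$ meets $\mathbf C$. As $W$ lies on one side of $\mathbf C$, the Hopf maximum principle shows that $W\cap\mathbf C$ is open in $W$. It is also closed in $W$, so $W\subset\mathbf C$.

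By the constancy theorem, $V$ is $\mathbf C$ with a constant integer multiplicity $q\geq1$. This $q$ does not depend on the sequence, because $R^{-N}\mu(M\cap B_R)$ is monotone in $R$. So by 2.2, $R^{-1}M$ converges to $\mathbf C$ as $R\to\infty$, smoothly and with multiplicity $q$, on compact subsets of $\{x\neq0\}$.

Fix $\epsilon_0\in(0,\frac12)$ such that $\{X+t\nu_{\mathbf C}(X):X\in\mathbf C,\ |t|<\epsilon_0|x|\}$ is a tubular neighborhood of $\mathbf C$. For each $\delta$ there is then $R_\delta$ such that the part of $M$ in this neighborhood lying over $\mathbf C\cap K_\delta\setminus B_{R_\delta}$ consists of exactly $q$ disjoint smooth sheets. Ordering the sheets by height makes them single-valued graphs, consistently for different $\delta$. The heights are positive by 1.3. Take $\Omega=\bigcup_\delta(\mathbf C\cap K_\delta\setminus B_{R_\delta})$. Then (i) and (ii) restate the convergence of $R^{-1}M$. $\Box$

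## 3. Preliminaries concerning $\mathbf C$

Define the *Hardy constant* $\kappa$ of $\mathbf C$ by
$$\kappa^2=\inf\Bigl\{Q_{\mathbf C}(f):f\in C_c^\infty(\mathbf C),\ \int_{\mathbf C}|X|^{-2}f^2=1\Bigr\},\qquad\kappa>0.\tag{3.1}$$
The infimum is at least $\lambda_0$, as one sees by integrating 1.2 over $y$ and using $|x|\le|X|$. We shall not need its value. Functions in $C_c^\infty(\mathbf C)$ vanish near the axis, so no boundary terms arise below.

Any function admissible in 3.1 bounds the mean rate of growth of every positive Jacobi field.

**3.2 Lemma.** *If $v$ is a positive Jacobi field on $\mathbf C$, and $f\in C^\infty_c(\mathbf C)$ satisfies $\int_{\mathbf C}|X|^{-2}f^2=1$, then*
$$\int_{\mathbf C}|X|^{-2}f^2\;X\cdot\nabla\log v\ \le\ Q_{\mathbf C}(f)^{1/2}+1-\frac N2 .$$

**Proof:** By 2.1 with $w=v$ and $\zeta=f/v$,
$$Q_{\mathbf C}(f)=\int_{\mathbf C}|f\nabla\log v-\nabla f|^2 .$$
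The vector field $|X|^{-2}fX$ is tangent to $\mathbf C$ and has $L^2$ norm $1$. Also $\operatorname{div}_{\mathbf C}(|X|^{-2}X)=(N-2)|X|^{-2}$. So the Cauchy–Schwarz inequality and an integration by parts give
$$Q_{\mathbf C}(f)^{1/2}\ge\int_{\mathbf C}(f\nabla\log v-\nabla f)\cdot\frac{fX}{|X|^{2}}=\int_{\mathbf C}|X|^{-2}f^2\,X\cdot\nabla\log v+\frac{N-2}2.\qquad\Box$$

## 4. Growth estimates for $\nu_y$

Here we use the positivity of the functions $u_j$. The estimate is needed only away from the axis.

**4.1 Lemma.** *For each $b>\kappa$ and $\delta\in(0,1)$ there is a constant $c$ such that $|\nu_y|\le c\,|X|^{\,b-N/2}$ on $M\cap K_\delta$ outside some ball.*

**Proof:** Let $u$ be one of the $u_j$. Fix $P\in\mathbf C$ with $|P|=1$, and put
$$v_R(X)=u(RX)/u(RP).$$
By 2.4, the functions $u^R(X)=R^{-1}u(RX)$ are defined on any given compact subset of $\mathbf C$ for large $R$, and they tend to zero smoothly there.

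Let $\mathcal M$ be the mean curvature operator for normal graphs over $\mathbf C$, so that $D\mathcal M(0)=\mathcal L_{\mathbf C}$. Since $\mathcal M(u^R)=\mathcal M(0)=0$, the function $u^R$ and its multiple $v_R$ solve the linear equation
$$L_Rv=0,\qquad L_R=\int_0^1D\mathcal M(tu^R)\,dt .$$
The coefficients of $L_R$ converge locally smoothly to those of $\mathcal L_{\mathbf C}$. Now $v_R>0$, $v_R(P)=1$, and $\mathbf C$ is connected. The Harnack inequality and the Schauder estimates therefore give, for each compact $E\subset\mathbf C$,
$$\limsup_{R\to\infty}\|\log v_R\|_{C^3(E)}<\infty.\tag{1}$$
In particular, every sequence $R_k\to\infty$ has a subsequence along which $v_{R_k}$ converges in $C^2_{\rm loc}$ to a positive Jacobi field on $\mathbf C$.

By 3.1 we can choose $f\in C_c^\infty(\mathbf C)$ with $\int_{\mathbf C}|X|^{-2}f^2=1$ and $Q_{\mathbf C}(f)<b^2$. For large $R$ let
$$g(R)=\int_{\mathbf C}|X|^{-2}f^2(X)\log u(RX)\,d\mu(X).$$
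Then
$$Rg'(R)=\int_{\mathbf C}|X|^{-2}f^2\;X\cdot\nabla\log v_R .$$
Applying Lemma 3.2 to the subsequential limits of $v_R$, we get $\limsup_{R\to\infty}Rg'(R)<b+1-N/2$. Hence $g(R)\le(b+1-N/2)\log R+c$ for large $R$. By (1), the difference
$$g(R)-\log u(RP)=\int_{\mathbf C}|X|^{-2}f^2\log v_R$$
is bounded, so
$$u(RP)\le c\,R^{\,b+1-N/2}.\tag{2}$$

If $X\in\mathbf C\cap K_{\delta/2}$ and $R=|X|$ is large, then $X/R$ lies in a fixed compact subset of $\mathbf C$. So (1) and (2) give
$$|\nabla u(X)|=R^{-1}u(RP)\,|\nabla v_R(X/R)|\le c\,|X|^{\,b-N/2}.$$
Finally, $D_{y_i}\Phi_j=e_{n+1+i}+(D_{y_i}u)\nu_{\mathbf C}$ is orthogonal to $\nu\circ\Phi_j$, whence $|\nu_y|\circ\Phi_j\le|\nabla u|$. The lemma now follows from 2.4(i) and 2.5. $\Box$

## 5. A Hardy inequality on $M$

The Hardy inequality of $\mathbf C$ passes to $M$ with arbitrarily small loss. Far from the axis this is because $M$ is close to $\mathbf C$. Near the axis, 1.4 is a stronger inequality.

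**5.1 Lemma.** *For each $a\in(0,\kappa)$ there are $R\geq 1$ and $\tau>0$ such that, with $\rho=R+|X|$,*
$$a^2\int_M\rho^{-2}f^2+\tau\int_M|x|^{-2}f^2\le Q_M(f)$$
*for every compactly supported Lipschitz function $f$ on $M$.*

**Proof:** Choose $\epsilon>0$ so that $\Lambda=1+5\epsilon^2/\lambda$ satisfies $\Lambda a^2<\kappa^2$. Choose $\delta\in(0,1)$ with $\lambda\delta^{-2}\ge\kappa^2$, and let $\sigma=\delta e^{-\pi/(2\epsilon)}$. These constants do not depend on $R$, which will be chosen last. Define
$$\theta=\min\Bigl\{\frac\pi2,\ \epsilon\log^+\frac{\delta\rho}{|x|}\Bigr\},\qquad f_1=f\sin\theta,\qquad f_2=f\cos\theta .$$
Then $f_1$ is supported in $\{|x|\le\delta\rho\}$, $f_2$ is supported in $\{|x|\ge\sigma\rho\}$, and $|\nabla\theta|\le2\epsilon/|x|$. Since $f_1^2+f_2^2=f^2$ and $|\nabla f_1|^2+|\nabla f_2|^2=|\nabla f|^2+f^2|\nabla\theta|^2$,
$$Q_M(f_1)+Q_M(f_2)\le Q_M(f)+4\epsilon^2\int_M|x|^{-2}f^2.\tag{1}$$

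By 1.4 and the choice of $\delta$,
$$Q_M(f_1)\ge\lambda\int_M|x|^{-2}f_1^2\ge\kappa^2\int_M\rho^{-2}f_1^2.\tag{2}$$

The support of $f_2$ lies in $K_\sigma\setminus B_{\sigma R}$, so for large $R$ it is covered by the disjoint open sets $M_j$. By 2.5, each $h=f_2\circ\Phi_j$ has compact support in $\mathbf C\cap K_{\sigma/2}\setminus B_{\sigma R/2}$. On this region $|A_{\mathbf C}|\le c/|X|$. By 2.4(ii), as $R\to\infty$ the metric induced by $\Phi_j$ tends uniformly there to that of $\mathbf C$, and
$$|X|^2\bigl(|A_M|^2\circ\Phi_j-|A_{\mathbf C}|^2\bigr)\to0$$
uniformly as well. Hence, with error terms $o(1)$ that tend to zero as $R\to\infty$ independently of $f$,
$$\begin{aligned}
Q_{M_j}(f_2)&\ge(1-o(1))\,Q_{\mathbf C}(h)-o(1)\int_{\mathbf C}|X|^{-2}h^2\\
&\ge(\kappa^2-o(1))\int_{\mathbf C}|X|^{-2}h^2\ \ge\ (\kappa^2-o(1))\int_{M_j}\rho^{-2}f_2^2 .
\end{aligned}$$
The second step is 3.1, and the third uses $\rho\circ\Phi_j\ge|X|$. Summing over $j$ and fixing $R$ large, we obtain
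$$Q_M(f_2)\ge\Lambda a^2\int_M\rho^{-2}f_2^2.\tag{3}$$

By (1), (2), (3) and 1.4,
$$\Lambda a^2\int_M\rho^{-2}f^2+\epsilon^2\int_M|x|^{-2}f^2\le Q_M(f)+5\epsilon^2\int_M|x|^{-2}f^2\le\Lambda\,Q_M(f).$$
This is the claim, with $\tau=\epsilon^2/\Lambda$. $\Box$

## 6. Proof of Theorem 1.6

Choose $a$ and $b$ with
$$0<a<\kappa<b<a+1 .$$
Let $\rho$ and $\tau$ be as in Lemma 5.1, and let $w=\nu_{y_i}$. We show that $w\equiv0$.

Put $m=a+N$ and fix $\delta\in(0,1)$ with $m^2\delta^2\le\tau/2$. By Lemma 4.1 and 1.5, for large $k$ the integral of $\rho^{-2a-2}w^2$ over $M\cap K_\delta\cap(B_{2^{k+1}}\setminus B_{2^k})$ is at most $c\,4^{k(b-a-1)}$. Since $b<a+1$,
$$\int_{M\cap K_\delta}\rho^{-2a-2}w^2<\infty.\tag{6.1}$$

For $T>1$ let
$$\zeta=\rho^{-a}\min\{1,(T/\rho)^N\}.$$
Then $|\nabla\zeta|\le a\zeta/\rho$ where $\rho<T$, and $|\nabla\zeta|\le m\zeta/\rho$ where $\rho>T$. Also $\int_M\rho^{-2}w^2\zeta^2<\infty$, by 1.5 and $|w|\le1$.

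For $s>0$ the function $(\zeta-s)^+$ has compact support. Apply Lemma 5.1 to $f=w(\zeta-s)^+$, use 2.1, and let $s\downarrow0$. By monotone convergence,
$$a^2\int_M\rho^{-2}w^2\zeta^2+\tau\int_M|x|^{-2}w^2\zeta^2\le\int_Mw^2|\nabla\zeta|^2\le a^2\int_M\rho^{-2}w^2\zeta^2+m^2\int_{M\cap\{\rho>T\}}\rho^{-2}w^2\zeta^2 .$$
The right side is finite, so all the terms are finite and the $a^2$ terms cancel.

Outside $K_\delta$ we have $|x|\le\delta\rho$, and therefore $m^2\rho^{-2}\le\frac\tau2|x|^{-2}$. That part of the last integral can be absorbed on the left. Since $\zeta\le\rho^{-a}$, what remains is
$$\frac\tau2\int_M|x|^{-2}w^2\zeta^2\le m^2\int_{M\cap K_\delta\cap\{\rho>T\}}\rho^{-2a-2}w^2.\tag{6.2}$$
As $T\to\infty$, the right side of 6.2 tends to zero by 6.1, while $\zeta$ increases to $\rho^{-a}>0$. Hence $w\equiv0$.

Thus $e_{n+2},\dots,e_{n+1+\ell}$ are everywhere tangent to the closed submanifold $M$. It follows that $M=S\times\mathbb R^\ell$, where $S=\{x:(x,0)\in M\}$. This $S$ is a smooth minimal hypersurface contained in $U_+$. It is properly embedded, and hence complete.

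Finally, take $\varphi\in C_c^1(\mathbb R^{n+1})$ and $\eta\in C_c^1(\mathbb R^\ell)$ with $\int\eta^2=1$. Using $f=\varphi(x)\eta(y/t)$ in 1.4 and dividing by $t^\ell$, we get
$$\lambda\int_S|x|^{-2}\varphi^2\le Q_S(\varphi)+t^{-2}\int_{\mathbb R^\ell}|D\eta|^2\int_S\varphi^2 .$$
Letting $t\to\infty$ shows that $S$ is strictly stable. $\Box$
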